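\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\hn}{\Vert h\Vert_{L^{1}}}

\title{Large Deviations for Nonlinear Hawkes Processes\\ beyond the Sublinear Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The process-level large deviation principle for nonlinear Hawkes processes is known
for an increasing sublinear intensity function $\lambda$ and a positive decreasing
kernel $h$. We assume only that $\lambda$ and $\log\lambda$ are Lipschitz and that $h$
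is integrable. Linear growth and inhibition are allowed, and there is no stability
condition. We prove that $N_t/t$ always satisfies a large deviation principle on
$[0,\infty]$. The empirical process and $N_t/t$ satisfy a joint principle, which is a
full one when the exponential moment threshold $\kappa$ of $N_t$ is positive and a weak
one when $\kappa=0$. If $|h|$ has a decreasing integrable majorant, the joint rate
function is the specific relative entropy plus $\kappa$ times the intensity lost in the
weak limit. We compute $\kappa$ for self-exciting processes and deduce that sublinearity
is necessary for the earlier theorem in its original topology. An example shows that the
entropy formula can fail when $\lambda$ has zeros.
\end{abstract}

\section{Introduction}

A Hawkes process is a simple point process in which each point changes the rate of the
later ones. Given a kernel $h$ and an intensity function $\lambda$, its intensity at
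time $t$ is
\begin{equation}\label{dyn}
\lambda(Z_t),\qquad Z_t=\sum_{\tau<t}h(t-\tau),
\end{equation}
where $\tau$ runs over the points. The linear model, $\lambda(z)=\nu+z$ with $h\geq0$,
is due to Hawkes \cite{Hawkes}. Br\'emaud and Massouli\'e \cite{BM} proved stability of
the nonlinear model when $\mathrm{Lip}(\lambda)\hn<1$.

Bordenave and Torrisi \cite{BT} obtained the large deviation principle (LDP) for the
subcritical linear process from its cluster representation. For nonlinear processes, Zhu
\cite[Chapter 3]{Thesis}, \cite{ZhuII} proved a process-level LDP, with an entropy $H$
as rate function, and deduced the LDP for the number of points. There $h$ is positive,
continuous and decreasing, and $\lambda$ is positive, increasing, Lipschitz and
\emph{sublinear}: $\lambda(z)/z\to0$. Sublinear Markovian models are treated in Zhu
\cite{ZhuI}. Cattiaux, Colombani and Costa \cite{CCC1,CCC2} studied
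$\lambda(z)=(\nu+z)^+$ with a signed kernel of bounded support, in the subcritical case,
through a renewal structure. They obtain the LDP for the number of points when the count
in a renewal cycle has all exponential moments, and deviation bounds otherwise; see also
Zamparo \cite{Zamparo}. Recent work retains a growth restriction. The moderate deviation
theorem of Wang and Zhu \cite{WZ} relies on \cite{ZhuII} and assumes sublinearity, and
the discrete-time process-level LDP of Cheng and Wang \cite{CW} assumes that the
intensity is bounded above and away from zero.

When $\lambda$ grows linearly, the process can produce order $t$ points in time $o(t)$
at a cost that is only exponential in $t$. The superexponential estimates of
\cite{Thesis} are then false. We show that such bursts have a fixed price $\kappa$ per
point, and we prove the LDP without sublinearity, monotonicity or stability.

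The existence of the rate function comes from the subadditive method of Ruelle and
Lanford \cite{Lanford}; see \cite{CJPS} for a modern account. Its identification with
$H$ follows the plan of Donsker and Varadhan \cite{DV}, as adapted to Hawkes processes
in \cite{Thesis}. An affine term that charges for mass lost at infinity also occurs for
renewal processes, see Lefevere, Mariani and Zambotti \cite{LMZ}. The steps specific to
this paper are the treatment of a burst that is still in progress at time $t$ (Lemmas
\ref{terminal}, \ref{cut} and \ref{dichotomy}) and the separation of bursts from the
rest of the path (Lemma \ref{bursts}).

\section{Main Results}

Throughout, we assume the following.
\begin{itemize}
\item $h:\R\to\R$ is Borel, vanishes on $(-\infty,0]$, and $0<\hn<\infty$.
\item $\lambda:\R\to[0,\infty)$ is Lipschitz.
\item At least one of these two conditions holds:

(A) $\lambda>0$ and $\log\lambda$ is Lipschitz;

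(B) $h$ vanishes outside a bounded interval.
\end{itemize}
Condition (A) holds if $\inf\lambda>0$, and also for $\log(1+e^z)$ and $1/(1+e^{-z})$.
Condition (B) allows $\lambda$ to vanish. We fix a Lipschitz constant $L>0$ for
$\lambda$, which under (A) also serves for $\log\lambda$. For the explicit form of the
rate function we use one more condition:

(M) $|h|\leq g$ on $(0,\infty)$ for some nonincreasing integrable $g$.

Let $\Omega$ be the space of locally finite counting measures on $\R$, with the vague
topology and the shifts $\theta_s$. Write $N(A)$ for the number of points in $A$,
$N_t=N(0,t]$, $\cF_t$ for the history up to time $t$, and $\omega^-$ for the restriction
of $\omega$ to $(-\infty,0]$. If $\sum_{\tau\in\omega^-}|h(\cdot-\tau)|$ is locally
integrable, let $P^{\omega^-}$ be the law on $(0,\infty)$ of the process \eqref{dyn}
with past $\omega^-$. It does not explode. Indeed, choose $b$ with
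$L\int e^{-bs}|h(s)|ds<1$; then the Lipschitz bound controls the mean of
$\int_0^te^{-bs}dN_s$, stopped at the $n$th point, uniformly in $n$. We write $P$ and
$\E$ for the process with empty past.

Let $\cM_S$ be the set of stationary laws $Q$ on $\Omega$ with finite intensity
$m(Q)=\E^QN_1$. It carries the weak topology, in which $m$ is lower semicontinuous. The
topology of \cite{Thesis}, which also requires convergence of $m$, will be called
\emph{strong}. Let $\Ent_t$ denote relative entropy on $(0,t]$, and let $Q^{\omega^-}$
be the conditional law of $Q$ given the past. As in \cite{Thesis}, set
\[
H(Q)=\E^Q\big[\Ent_1(Q^{\omega^-}|P^{\omega^-})\big],\qquad
R_t=\frac1t\int_0^t\delta_{\theta_s\omega_t}\,ds,
\]
where $\omega_t$ is the periodic extension of the restriction of $\omega$ to $(0,t]$.
Since $m(R_t)=N_t/t$, the pair $X_t=(R_t,N_t/t)$ takes values in
\[
\cX=\{(Q,x)\in\cM_S\times[0,\infty):m(Q)\leq x\}.
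\]
We give $\cX$ the product topology. The sets $\{x\leq M\}$ are compact in $\cX$. Finally,
define
\[
\kappa=\sup\Big\{\beta\geq0:\limsup_{t\to\infty}\frac1t\log\E e^{\beta N_t}<\infty\Big\}
\in[0,\infty].
\]

We use the terminology of \cite{DZ}, with speed $t$. A rate function is nonnegative and
lower semicontinuous, and it is good if its level sets are compact. A weak LDP consists
of the lower bound for open sets and the upper bound for compact sets. On $\cX$ this
includes every closed set on which $x$ is bounded.

\begin{theorem}\label{T1}
Assume {\rm(A)} and {\rm(M)}. With $\infty\cdot0=0$, let
\begin{equation}\label{formula}
\cI(Q,x)=H(Q)+\kappa\,\big(x-m(Q)\big).
\end{equation}

(i) If $\kappa>0$, then $X_t$ satisfies the LDP with good rate function $\cI$. In
particular, $R_t$ satisfies the LDP in the weak topology with good rate function $H$.

(ii) If $\kappa=0$, then $X_t$ satisfies the weak LDP with rate function $\cI$.

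(iii) $R_t$ satisfies the LDP with rate function $H$ in the strong topology if and only
if $\kappa=\infty$.
\end{theorem}

Condition (M) is not needed for the existence of the LDP. Let $\cM_h$ be the set of
$Q\in\cM_S$ such that
\[
V_t:=\sum_{\tau'\leq0<\tau\leq t}|h(\tau-\tau')|
\quad\text{satisfies}\quad V_t/t\to0\text{ in $Q$-probability}.
\]
Under (M) we have $\cM_h=\cM_S$, by Lemma \ref{entropy} below.

\begin{theorem}\label{T2}
Assume {\rm(A)} or {\rm(B)}.

(i) $X_t$ satisfies a weak LDP with a convex rate function $\cI$. If $\kappa>0$, the
full LDP holds and $\cI$ is good.

(ii) $N_t/t$ satisfies the LDP on $[0,\infty]$. Its rate function is
$I(x)=\min_Q\cI(Q,x)$ for $x<\infty$, with $I(\infty)=\infty$ if $\kappa>0$ and
$I(\infty)=0$ if $\kappa=0$.

(iii) Under {\rm(A)}, for $0\leq x<\infty$,
\[
I(x)=\begin{cases}
\inf\{H(Q):Q\in\cM_h,\ m(Q)=x\}&\text{if }\kappa>0,\\
\inf\{H(Q):Q\in\cM_h,\ m(Q)\leq x\}&\text{if }\kappa=0.
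\end{cases}
\]
\end{theorem}

The last theorem locates $\kappa$. Put
\[
a_\pm=\limsup_{z\to\pm\infty}\frac{\lambda(z)}{|z|},\qquad
\rho=a_+\Vert h^+\Vert_{L^1}+a_-\Vert h^-\Vert_{L^1}.
\]

\begin{theorem}\label{T3}
(i) If $\rho<1$, then $\kappa\geq\rho-1-\log\rho>0$. In particular, $\kappa=\infty$ if
$\rho=0$.

(ii) Suppose that $h\geq0$, that $\lambda$ is nondecreasing and that $\lambda(0)>0$.
Then $\kappa=\rho-1-\log\rho$ if $\rho<1$, and $\kappa=0$ if $\rho\geq1$.
\end{theorem}

\begin{remark}
The stability condition of \cite{BM} implies $\rho<1$, and hence the full LDP. The
hypotheses of \cite{Thesis} imply {\rm(A)}, {\rm(M)} and $\rho=0$, once we put
$\lambda(z)=\lambda(0)$ for $z<0$. So Theorem \ref{T1}(iii) contains the theorem proved
there. If sublinearity is dropped and the other hypotheses of \cite{Thesis} are kept,
Theorems \ref{T1}(iii) and \ref{T3}(ii) show that its conclusion holds if and only if
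$\lambda(z)/z\to0$.
\end{remark}

Sections \ref{lower} and \ref{upper} contain the lower and upper bounds. The exponential
estimates and the proof of Theorem \ref{T3} are in Section \ref{exponential}. Theorems
\ref{T1} and \ref{T2} are deduced in Section \ref{proofs}.

\section{Lower Bound}\label{lower}

We first collect some notation and standard facts. Let
\[
\Psi(u)=\int_u^\infty|h(s)|\,ds,\qquad Y_t=\sum_{0<\tau\leq t}\Psi(t-\tau).
\]
Then $\Psi(u)\to0$ and $\int_0^t\Psi=o(t)$. The variable $Y_t$ measures the influence of
the points in $(0,t]$ on the time after $t$.

On $(0,t]$, the law $P$ has density
\[
p_t(\omega)=\prod_{0<\tau\leq t}\lambda(Z_\tau)\,\exp\Big(-\int_0^t\lambda(Z_s)ds\Big)
\]
with respect to Lebesgue measure on finite configurations \cite[Section 7.2]{DVJ}. This
reference measure is translation invariant and factorizes over disjoint intervals. The
same formula holds for $P^{\omega^-}$. So under (A), with
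$\zeta(s)=\sum_{\tau\in\omega^-}h(s-\tau)$, we have on $(0,t]$
\begin{equation}\label{compare}
\Big|\log\frac{dP^{\omega^-}}{dP}\Big|
\leq L\sum_{0<\tau\leq t}|\zeta(\tau)|+L\int_0^t|\zeta(s)|\,ds.
\end{equation}
We will use the entropy inequality: for probability measures $\mu,\nu$,
\begin{equation}\label{entineq}
\log\nu(A)\geq-\frac{\Ent(\mu|\nu)+\log2}{\mu(A)}.
\end{equation}

A \emph{cylinder function} has the form $\phi(\int f_1d\omega,\dots,\int f_kd\omega)$,
with $\phi$ bounded and continuous and $f_i\in C_c(\R)$. Fix a convergence-determining
sequence of cylinder functions $F_j$ with $|F_j|\leq1$. We metrize $\cM_S$ by
$d(Q,Q')=\sum_{j\geq1}2^{-j}|\E^QF_j-\E^{Q'}F_j|$, and $\cX$ by adding $|x-x'|$. Balls
are convex. If $F$ is bounded and depends on a bounded window, then
$\E^{R_t}F=t^{-1}\int_0^tF(\theta_s\omega)ds+O(1/t)$. Hence, if $\omega$ agrees on a
subinterval of $(0,t]$ of length $s$ with a translate of $\omega'|_{(0,s]}$, then
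\begin{equation}\label{close}
d\big(R_t(\omega),R_s(\omega')\big)\leq2(1-s/t)+o(1)\quad\text{as }t\to\infty,
\end{equation}
uniformly in the configurations.

\begin{lemma}\label{glue}
Let $\eta_i$ be finite configurations in $(0,T_i]$, $1\leq i\leq k$. Translate them into
disjoint subintervals of $(0,t]$ of lengths $T_i$, and let $\omega$ be their union. If
{\rm(A)} fails, assume that $h(s)=0$ whenever $s$ is at least the smallest gap between
these intervals. Let $V$ be the sum of $|h(\tau-\tau')|$ over pairs $\tau'<\tau$ of
points in different intervals. Then
\[
p_t(\omega)\geq\exp\Big(-\lambda(0)\Big(t-\sum_iT_i\Big)-L\sum_iY_{T_i}(\eta_i)-LV\Big)
\prod_ip_{T_i}(\eta_i).
\]
The term $Y_{T_i}(\eta_i)$ may be omitted for an interval that ends at $t$.
\end{lemma}

\begin{proof}
Inside an interval, compare $Z_s$ with the contribution of that interval alone. Outside
all the intervals, compare it with $0$. The difference comes from earlier intervals, and
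the time integral of its absolute value is at most $\sum_iY_{T_i}(\eta_i)$, where an
interval ending at $t$ contributes nothing. Since $\lambda$ is Lipschitz, this bounds
$\int_0^t\lambda(Z_s)ds$. Under (A), the product over the points loses a factor of at
most $e^{-LV}$. In the other case the product is unchanged.
\end{proof}

We first study the weighted measures
\[
W_t(A)=\E\big[e^{-LY_t};X_t\in A\big]\leq P(X_t\in A).
\]
For $\xi\in\cX$, with $U$ running over the neighborhoods of $\xi$, let
\[
J(\xi)=-\inf_U\limsup_{t\to\infty}\frac1t\log W_t(U),\qquad
J'(\xi)=-\inf_U\liminf_{t\to\infty}\frac1t\log W_t(U).
\]
Both functions are lower semicontinuous, and $0\leq J\leq J'$. For a law $\mu$ on
configurations in $(0,T]$, define the convex functional
$\cC_T(\mu)=\Ent_T(\mu|P)+L\,\E^\mu Y_T$.

\begin{lemma}\label{repeat}
Let $T_n\to\infty$ and $M<\infty$. Let $\mu_n$ be laws on configurations in $(0,T_n]$
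with at most $MT_n$ points, such that $\E^{\mu_n}X_{T_n}\to\xi$. Then there are
$Q_n\in\cM_h$ with $(Q_n,m(Q_n))\to\xi$ and
\[
\limsup_nJ'(Q_n,m(Q_n))\leq\limsup_n\cC_{T_n}(\mu_n)/T_n.
\]
\end{lemma}

\begin{proof}
Choose $\delta_n\to0$ so slowly that $\delta_nT_n\to\infty$ and
$\Psi(\delta_nT_n)/\delta_n\to0$. Take $n$ large and drop it from the notation. Divide
$\R$ into slots of length $T'=(1+2\delta)T$, one of which begins at $0$. In each slot,
independently, place a sample of $\mu$, translated from the left end of the slot by an
independent offset uniform on $[0,\delta T]$. Call the resulting law $\bar\mu$, and let
$Q$ be its average over shifts in $[0,T']$. Then $m(Q)=\E^\mu N_T/T'$. As in
\eqref{close}, $d(Q,\E^\mu R_T)\leq4\delta+o(1)$. Thus $(Q_n,m(Q_n))\to\xi$.

Because of the offset, the mean measure of the points in a slot has density at most
$M/\delta$. So pairs from different slots contribute at most
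$(M/\delta)^2\int_0^t\Psi=o(t)$ to $\E^QV_t$. Pairs from one slot contribute to $V_t$
only if the slot contains $0$, and their total is finite. Hence $Q\in\cM_h$.

Now consider the first $k$ slots after $0$. The gaps between the samples are at least
$\delta T$, so the sum $V$ of Lemma \ref{glue} has mean at most
$kMT\cdot(M/\delta)\Psi(\delta T)$. Apply that lemma for fixed offsets, and then average
over the offsets using the convexity of entropy. This gives
\[
\frac{\Ent_{kT'}(\bar\mu|P)}{kT'}\leq c:=\frac{\cC_T(\mu)}{T}+2\delta\lambda(0)
+\frac{LM^2\Psi(\delta T)}{\delta}.
\]
Entropy increases with the time interval, so
$\limsup_tt^{-1}\Ent_t(\bar\mu|P)\leq c$. Under $\bar\mu$ we have $X_t\to(Q,m(Q))$
almost surely, by the ergodic theorem. Also $Y_t=o(t)$ uniformly, since each slot holds
at most $MT$ points. By \eqref{entineq}, $J'(Q,m(Q))\leq c$.
\end{proof}

\begin{lemma}\label{RL}
(i) $J=J'$, this function is convex, and $W_t$ satisfies the weak LDP with rate function
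$J$.

(ii) If $J(\xi)<\infty$, there are $Q_n\in\cM_h$ with $(Q_n,m(Q_n))\to\xi$ and
$J(Q_n,m(Q_n))\to J(\xi)$.

(iii) The function $I_0(x)=\min_QJ(Q,x)$ is convex, the limit
$\kappa_0=\lim_{x\to\infty}I_0(x)/x$ exists in $[0,\infty]$, and
\begin{equation}\label{recession}
J(Q,x+z)\leq J(Q,x)+\kappa_0z\qquad(z>0).
\end{equation}
\end{lemma}

\begin{proof}
Suppose $J(\xi)<\infty$, and let $U_n$ be the ball of radius $1/n$ about $\xi$. Choose
$T_n\geq n$ with $-\log W_{T_n}(U_n)\leq T_n(J(\xi)+1/n)$. Let $\mu_n$ have density
proportional to $e^{-LY_{T_n}}1\{X_{T_n}\in U_n\}$ with respect to $P$. Then
$\cC_{T_n}(\mu_n)=-\log W_{T_n}(U_n)$ and $\E^{\mu_n}X_{T_n}\to\xi$. Lemma \ref{repeat}
and lower semicontinuity give $J'(\xi)\leq J(\xi)$, and also (ii).

Since $J=J'$, every sufficiently large $T_n$ will do in this construction. For two
points $\xi,\xi'$ we may therefore use the same $T_n$, and apply Lemma \ref{repeat} to
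$\alpha\mu_n+(1-\alpha)\mu_n'$. This proves convexity. The weak LDP follows from $J=J'$
by covering a compact set with finitely many neighborhoods.

The function $I_0$ is convex because $J$ is. It is nonnegative, and
$I_0(0)\leq\lambda(0)$ because $P(N_t=0)=e^{-\lambda(0)t}$. So $\kappa_0$ exists. Let
$x_n\to\infty$ and $J(Q_n,x_n)=I_0(x_n)$. Then
$(1-z/x_n)(Q,x)+(z/x_n)(Q_n,x_n)\to(Q,x+z)$, and \eqref{recession} follows from
convexity and lower semicontinuity.
\end{proof}

\begin{lemma}\label{entropy}
Under {\rm(A)}, $J(Q,m(Q))\leq H(Q)$ for all $Q\in\cM_h$. Under {\rm(M)},
$\cM_h=\cM_S$.
\end{lemma}

\begin{proof}
Let $Q\in\cM_h$. By the ergodic theorem, $X_t$ converges $Q$-almost surely to a random
point of $\cX$ with mean $(Q,m(Q))$. Backward ergodic averages have the same limit, so
this point is almost surely a function $\xi(\omega^-)$ of the past.

Let $\Delta_t=V_t+Y_t+\int_0^t\sum_{\tau\leq0}|h(s-\tau)|\,ds$. Each of the last two
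terms has mean $m(Q)\int_0^t\Psi=o(t)$. So $\Delta_n/n\to0$ almost surely along some
deterministic sequence of integers, to which we restrict $n$. For almost every
$\omega^-$, every neighborhood $U$ of $\xi(\omega^-)$ and every $\epsilon>0$, the events
$A_n=\{X_n\in U,\ \Delta_n\leq\epsilon n\}$ satisfy $Q^{\omega^-}(A_n)\to1$. By
\eqref{compare}, $W_n(U)\geq e^{-L\epsilon n}P^{\omega^-}(A_n)$. Now \eqref{entineq}
gives
\[
J(\xi(\omega^-))\leq\liminf_n\frac1n\Ent_n(Q^{\omega^-}|P^{\omega^-}).
\]
By the chain rule for entropy and stationarity,
$\E^Q\Ent_n(Q^{\omega^-}|P^{\omega^-})=nH(Q)$. Fatou's lemma yields
$\E^QJ(\xi(\omega^-))\leq H(Q)$. Averages of independent copies of $\xi(\omega^-)$
converge to $(Q,m(Q))$. Since $J$ is convex and lower semicontinuous, we get
$J(Q,m(Q))\leq\E^QJ(\xi(\omega^-))\leq H(Q)$.

Under (M), for any $Q\in\cM_S$, the function $\bar\zeta(s)=\sum_{\tau\leq0}g(s-\tau)$ is
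nonincreasing on $(0,\infty)$ and has mean $m(Q)\int_s^\infty g$. So it is almost surely
finite and tends to $0$. Since $N_t=O(t)$ almost surely,
$V_t\leq\sum_{0<\tau\leq t}\bar\zeta(\tau)=o(t)$.
\end{proof}

The next lemma says that if the process can run away, then extra points just before time
$t$ cost nothing.

\begin{lemma}\label{terminal}
Suppose $P(N_t/t\to\infty)>0$. If $m(Q)\leq y<x$, then for every neighborhood $U$ of
$(Q,x)$,
\[
\liminf_{t\to\infty}\frac1t\log P(X_t\in U)\geq-J(Q,y).
\]
\end{lemma}

\begin{proof}
Fix a small $\delta>0$, let $n=\lfloor(x-y)t\rfloor$, and let $\tau_n$ be the $n$th
point. By hypothesis, $\liminf_tP(\tau_n\leq\delta t/2)>0$. Put
$w(u)=\sup_a\int_a^{a+u}|h|$, which tends to $0$ with $u$. Given the history up to
$\tau_n$, there is no point in $(\tau_n,\tau_n+1/t]$ with probability at least
\[
\exp\big(-\lambda(0)/t-Lnw(1/t)\big)=e^{-o(t)}.
\]
On these events, $N_s=n$ for one of the $O(t^2)$ multiples $s$ of $1/t$ in
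$(0,\delta t]$. Hence there is a deterministic $s=s(t)\leq\delta t$ with
$P(N_s=n)\geq e^{-o(t)}$.

Let $T=(1-3\delta)t$ and let $U'$ be a small ball about $(Q,y)$. For $u\in[0,\delta t]$,
place a configuration with $X_T\in U'$ in $(u,u+T]$, and a configuration with $n$ points
in $(t-s,t]$. By \eqref{close}, their union has $X_t\in U$ if $\delta$ and $U'$ are small
and $t$ is large. The gap is at least $\delta t$. So for each such pair of
configurations, the average over $u$ of the sum $V$ in Lemma \ref{glue} is at most
$N_T\,n\Psi(\delta t)/(\delta t)=o(t)$. Apply that lemma, average over $u$, and use
Jensen's inequality. We obtain
\[
P(X_t\in U)\geq e^{-3\delta\lambda(0)t-o(t)}\,W_T(U')\,P(N_s=n).
\]
Now use Lemma \ref{RL}(i) and let $\delta\to0$.
\end{proof}

We can now define the rate function of Theorem \ref{T2}:
\begin{equation}\label{defI}
\cI(Q,x)=\begin{cases}
J(Q,x)&\text{if }\kappa>0,\\
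\min\{J(Q,y):m(Q)\leq y\leq x\}&\text{if }\kappa=0.
\end{cases}
\end{equation}
It is convex. It is lower semicontinuous because the sets $\{x\leq M\}$ are compact.

\begin{theorem}[Lower Bound]\label{LB}
For every $\xi\in\cX$ and every neighborhood $U$ of $\xi$,
\[
\liminf_{t\to\infty}\frac1t\log P(X_t\in U)\geq-\cI(\xi).
\]
\end{theorem}

\begin{proof}
The bound holds with $J$ in place of $\cI$, since $P(X_t\in U)\geq W_t(U)$. This settles
the case $\kappa>0$. Let $\kappa=0$. If $P(N_t/t\to\infty)>0$, apply Lemma
\ref{terminal}. Otherwise $\kappa_0=0$ by Lemma \ref{dichotomy}, whose proof uses only
Lemma \ref{RL}. Then $\cI=J$ by \eqref{recession}.
\end{proof}

\section{Upper Bound}\label{upper}

For $\xi\in\cX$, with $U$ again running over its neighborhoods, let
\[
J_P(\xi)=-\inf_U\limsup_{t\to\infty}\frac1t\log P(X_t\in U).
\]
Clearly $J_P\leq J$. To remove the weight $e^{-LY_t}$, we move $t$ slightly.

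\begin{lemma}\label{cut}
We have $J_P(Q,x)\geq\min_{m(Q)\leq y\leq x}J(Q,y)$. If $\kappa>0$, then also
$J_P(Q,x)\geq\inf_{y\geq x}J(Q,y)$.
\end{lemma}

\begin{proof}
For an integer $\ell$ we have
$\sum_{k=1}^\ell Y_k\leq N_\ell\sum_{j=0}^\ell\Psi(j)=N_\ell\cdot o(\ell)$. So, for fixed
$\delta$ and $M$, if $N_\ell\leq M\ell$ then every subinterval of $[0,\ell]$ of length at
least $\delta\ell/4$ contains an integer $k$ with $Y_k=o(\ell)$, uniformly in the
configuration.

Fix $\epsilon>0$ and consider the compact set
$\Gamma_\epsilon=\{(Q',y)\in\cX:d(Q',Q)\leq\epsilon,\ y\leq x+\epsilon\}$. Let $U$ be
the ball of radius $\delta$ about $(Q,x)$, with $\delta$ small. On $\{X_t\in U\}$ there
is an integer $k\in[(1-\delta)t,t]$ with $Y_k=o(t)$. By \eqref{close} and
$N_k\leq N_t$, we have $X_k\in\Gamma_\epsilon$. Hence
\[
P(X_t\in U)\leq e^{o(t)}\sum_{(1-\delta)t\leq k\leq t}W_k(\Gamma_\epsilon).
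\]
Lemma \ref{RL}(i) and $\delta\to0$ give $J_P(Q,x)\geq\min_{\Gamma_\epsilon}J$. Let
$\epsilon\to0$, using compactness and lower semicontinuity. This proves the first claim.

Let $\kappa>0$. By Chebyshev's inequality, $P(N_{2t}>Mt)\leq e^{-c(M)t}$ for large $t$,
where $c(M)\to\infty$ as $M\to\infty$. On $\{X_t\in U,\ N_{2t}\leq Mt\}$ choose instead
$k\in[t,(1+\delta)t]$ with $Y_k=o(t)$. Then $X_k$ lies in the compact set
$\{(Q',y)\in\cX:d(Q',Q)\leq\epsilon,\ x-\epsilon\leq y\leq M\}$. The same argument gives
$J_P(Q,x)\geq\min\{c(M),\inf_{y\geq x}J(Q,y)\}$. Let $M\to\infty$.
\end{proof}

\begin{theorem}[Upper Bound]\label{UB}
$J_P\geq\cI$ on $\cX$.
\end{theorem}

\begin{proof}
For $\kappa=0$ this is the first claim of Lemma \ref{cut}. For $\kappa>0$, convexity
gives $J(Q,x)\leq\max\{J(Q,y),J(Q,y')\}$ whenever $m(Q)\leq y\leq x\leq y'$. So $J(Q,x)$
is at most the larger of the two bounds in Lemma \ref{cut}.
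\end{proof}

It remains to bound $J$ from below in terms of $H$. Let $F$ be a cylinder function whose
test functions $f_i$ are supported in $(-\infty,1)$. Put
\[
G(\omega)=\log\int e^{F(\omega^-+\eta)}P^{\omega^-}(d\eta),\qquad\Phi=F-G.
\]
The function $\Phi$ is bounded, and $\Phi(\theta_s\omega)$ is $\cF_{s+1}$-measurable with
\begin{equation}\label{one}
\E\big[e^{\Phi(\theta_s\omega)}\,\big|\,\cF_s\big]=1.
\end{equation}
For a Borel set $D\subset[0,t]$, Jensen's inequality gives
\begin{equation}\label{jensen}
\exp\int_D\Phi(\theta_s\omega)\,ds
\leq\int_0^1\exp\Big(\sum_{k\in\mathbb Z:\,u+k\in D}\Phi(\theta_{u+k}\omega)\Big)du.
\end{equation}

\begin{lemma}\label{test}
Let $(Q,x)\in\cX$.

(i) $H(Q)\leq\sup_F\E^Q\Phi$.

(ii) For each $F$ and $\epsilon>0$ there is a neighborhood $U$ of $(Q,x)$ such that, for
large $t$, $P$-almost surely on $\{X_t\in U\}$,
\[
\int_0^t\Phi(\theta_s\omega)\,ds\geq t\,(\E^Q\Phi-\epsilon).
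\]

(iii) $J(Q,x)\geq J_P(Q,x)\geq H(Q)$.
\end{lemma}

\begin{proof}
(i) By the chain rule, $H(Q)$ is the relative entropy on $(-\infty,1]$ of $Q$ with
respect to $Q(d\omega^-)P^{\omega^-}(d\eta)$. Neither law has a point at $1$, so our
functions $F$ suffice in the variational formula for entropy. Thus
$H(Q)=\sup_F\{\E^QF-\log\E^Qe^G\}$. Finally, $\log\E^Qe^G\geq\E^QG$.

(ii) Let two pasts contribute $\zeta$ and $\zeta'$ to $Z$. Construct both processes by
thinning one Poisson process in the plane. As long as they agree, they separate at rate
at most $L|\zeta-\zeta'|$. So they differ on $(0,1]$ with probability at most
$L\int_0^1|\zeta-\zeta'|$.

Take $S$ so large that $F$ depends only on $(-S,1)$. Define $G_S$ in the same way as
$G$, but with the past restricted to $(-S,0]$. With $c=Le^{2\Vert F\Vert_\infty}$, the
coupling gives
\[
|G-G_S|\leq c\sum_{\tau\leq-S}\int_0^1|h(u-\tau)|\,du.
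\]
Therefore $\E^Q|G-G_S|\leq c\,m(Q)\Psi(S)$. Likewise, for a path with no points before
time $0$, $\int_0^t|G-G_S|(\theta_s\omega)ds\leq cN_t\Psi(S)$.

Translation is continuous in $L^1$. So the coupling also shows that $G_S$ is continuous
at every configuration with no point at $-S$ or $0$, hence $Q$-almost everywhere. Thus
$Q'\mapsto\E^{Q'}(F-G_S)$ is continuous at $Q$. Since $F-G_S$ is bounded and depends on a
bounded window, (ii) follows by choosing $S$ large and then $U$ small.

(iii) By \eqref{jensen} and successive conditioning with \eqref{one}, we have
$\E\exp\int_0^t\Phi(\theta_s\omega)ds\leq1$. Now use (ii), Chebyshev's inequality and
(i).
\end{proof}

The next lemma also charges for the points that are lost in the weak limit.

\begin{lemma}\label{bursts}
Under {\rm(A)} and {\rm(M)}, $J_P(Q,x)\geq H(Q)+\kappa(x-m(Q))$.
\end{lemma}

\begin{proof}
By Lemma \ref{test} we may assume $\kappa>0$. Fix $0<\beta<\kappa$, and $C\geq0$ such
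that $\E e^{\beta N_s}\leq e^{C(s+1)}$ for all $s\geq0$. Fix $F$, $\epsilon>0$ and
$K\geq2$. Put $\bar\Psi(u)=\int_u^\infty g$, and take $S\geq1$ so large that
\begin{equation}\label{S}
L(K+K^2)\int_0^\ell\bar\Psi\leq\ell\quad\text{for all }\ell\geq S.
\end{equation}
We work on $\{X_t\in U\}$, where $U$ is a neighborhood of $(Q,x)$ that may depend on all
these choices. In particular we may assume $N_t\leq(x+1)t$.

\emph{Step 1: locating the bursts.} Let $\bar N$ be the restriction of $N$ to $(0,t]$.
Call $a\in K^{-1}\mathbb Z$ \emph{sparse} if $\bar N(a-j/K,a+j/K]<j$ for every integer
$j\geq1$. The $j$th point on either side of a sparse $a$ is then at distance at least
$j/K$, and $\bar N(a-r,a+r]\leq Kr$ for all $r>0$.

Each of the finitely many non-sparse grid points is the center of an interval of some
radius $j/K$ that holds at least $j$ points. Select disjoint intervals among these
greedily, the largest first. Every non-sparse grid point lies within twice the radius of
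a selected interval from its center. So there are at most $5N_t$ non-sparse grid points.

Consider the intervals $(a,b]$ between consecutive sparse points with $b-a\geq S$. Each
contains at least $K(b-a)/2$ non-sparse grid points. Let $\mathcal B$ be the family of
their nonempty intersections with $(0,t]$, and let $B$ be its union. Then
\begin{equation}\label{size}
|B|\leq10(x+1)t/K,\qquad S\,\#\mathcal B\leq|B|+2S.
\end{equation}
The family has at most $t/S+2$ intervals, with endpoints in a fixed set of at most
$Kt+2$ points. So the number of possible families is at most
$\exp(tr_K(S)+o(t))$, where $r_K(S)\to0$ as $S\to\infty$.

\emph{Step 2: the excess points lie in $B$.} Let $f(s)=(1-|s|)^+$ and
$F_0(\omega)=\min\{\int fd\omega,\,K(S+3)\}$. This is a cylinder function with
$\E^QF_0\leq m(Q)$. A point $\tau$ of $\bar N$ outside $B$ is within distance $S$ of a
sparse point. So the truncation in $F_0(\theta_s\bar N)$ is inactive when
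$|s-\tau|\leq1$. Hence
\[
N_t-N(B)\leq\int_\R F_0(\theta_s\bar N)\,ds=t\,\E^{R_t}F_0+O(1).
\]
For small $U$ and large $t$, it follows that
\begin{equation}\label{excess}
N(B)\geq t\,(x-m(Q)-\epsilon).
\end{equation}

\emph{Step 3: the cost of one interval.} For $0\leq a<b$, consider the density on
$(a,b]$ of the conditional law of the process given $\cF_a$, with respect to the process
started at $a$ with empty past. Let $A_{a,b}\in\cF_b$ be the event that this density is
at most $e^{b-a+S}$. Then
\begin{equation}\label{interval}
\E\big[e^{\beta N(a,b]}1_{A_{a,b}}\,\big|\,\cF_a\big]\leq e^{(C+1)(b-a+S)}.
\end{equation}
We claim that $A_{a,b}$ occurs for every $(a,b]\in\mathcal B$. This is clear if $a=0$.
Otherwise $a$ is sparse, and the contribution of the points in $(0,a]$ to $Z_s$, $s>a$,
is at most
\[
\sum_{j\geq1}g(s-a+j/K)\leq K\bar\Psi(s-a)
\]
in absolute value. By sparseness on the right of $a$, the sum of this bound over the
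points in $(a,b]$ is at most $K^2\int_0^{b-a}\bar\Psi$. The claim follows from
\eqref{compare} and \eqref{S}.

\emph{Step 4: conclusion.} Fix a deterministic family $\mathcal B$ satisfying
\eqref{size}, and put $D=\{s\in[0,t]:(s,s+1]\cap B=\emptyset\}$. Then
$|[0,t]\setminus D|\leq2|B|+2S$. For each $u$, the intervals $(u+k,u+k+1]$ with
$u+k\in D$ and the intervals of $\mathcal B$ are all disjoint. Use \eqref{jensen}, and
then condition successively with \eqref{one} and \eqref{interval}. This gives
\[
\E\Big[\exp\Big(\int_D\Phi(\theta_s\omega)ds+\beta N(B)\Big)
\prod_{(a,b]\in\mathcal B}1_{A_{a,b}}\Big]\leq e^{(C+1)(2|B|+2S)}.
\]
Apply Chebyshev's inequality, using Lemma \ref{test}(ii) and \eqref{excess}, and sum over
the possible families. We obtain
\[
J_P(Q,x)\geq\E^Q\Phi+\beta(x-m(Q))-(1+\beta)\epsilon
-\frac{20(x+1)}{K}\big(C+1+\Vert\Phi\Vert_\infty\big)-r_K(S).
\]
Let $S\to\infty$, then $K\to\infty$ and $\epsilon\to0$. Finally take the supremum over
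$F$ and let $\beta\uparrow\kappa$.
\end{proof}

\section{Exponential Estimates}\label{exponential}

The threshold $\kappa$ depends on values of $N_t$ much larger than $t$, which a weak LDP
does not control directly. The following dichotomy relates it to $\kappa_0$.

\begin{lemma}\label{dichotomy}
If $P(N_t/t\to\infty)>0$, then $\kappa=0$. Otherwise $\kappa=\kappa_0$. In particular,
$\kappa\leq\kappa_0$ in all cases.
\end{lemma}

\begin{proof}
In the first case $\E N_t/t\to\infty$, so $\kappa=0$ by Jensen's inequality. If
$0<\beta<\kappa$, the lower bound of Lemma \ref{RL}(i) shows that $\beta x-I_0(x)$ is
bounded above. So $\kappa\leq\kappa_0$.

Now assume $P(N_t/t\to\infty)=0$, and let $0<\beta<\beta+2\epsilon<\kappa_0$. We must
show that $\kappa\geq\beta$. Choose $K$ with $I_0(K)>(\beta+2\epsilon)K+\lambda(0)$.
Apply the upper bound of Lemma \ref{RL}(i) to the compact set $\{x=K\}$. For large $n$
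and $T=n/K$, it gives
\[
\E\big[e^{-LY_T};N_T=n\big]\leq e^{-(\beta+2\epsilon)n-\lambda(0)T}.
\]
Let $s\leq T$. Given $\cF_s$, there is no point in $(s,T]$ with probability at least
$\exp(-\lambda(0)T-L(Y_s-Y_T'))$, where $Y_T'=\sum_{0<\tau\leq s}\Psi(T-\tau)$. On that
event $Y_T=Y_T'$. Therefore $\E[e^{-LY_s};N_s=n]\leq e^{-(\beta+2\epsilon)n}$.
Consequently the events $E_s=\{N_s\geq Ks,\ LY_s\leq\epsilon N_s\}$ satisfy
\begin{equation}\label{quiet}
P(E_s,\ N_s=n)\leq e^{-(\beta+\epsilon)n}\quad\text{for all large $s$ and all $n$}.
\end{equation}

Choose $S>0$ with $L\Psi(S)\leq\epsilon/2$, and put $\gamma=\epsilon/(2L\hn)$. We have
\[
LY_s\leq L\hn(N_s-N_{s-S})+\epsilon N_s/2.
\]
So if $N_s\geq Ks$ and $E_s$ fails, then $N_s\geq(1+\gamma)N_{s-S}$.

Let $t\geq S\max\{1,1/\gamma\}$ be large, and put $t_j=t+jS$. Suppose that $N_t\geq2Kt$
and that no $E_{t_j}$, $j\geq1$, occurs. We claim that $N_{t_j}\geq(1+\gamma)^jN_t$ for
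all $j\geq0$. Indeed, if this holds for $j$, then
\[
N_{t_{j+1}}\geq N_{t_j}\geq2Kt(1+j\gamma)\geq2Kt_j\geq Kt_{j+1},
\]
so it holds for $j+1$. Thus $N_s/s\to\infty$, which has probability zero.

It follows that almost surely on $\{N_t\geq2Kt\}$ some $E_{t_j}$ occurs. If
$N_{t_j}=\ell$ on $E_{t_j}$, then $j\leq\ell/(KS)$. By \eqref{quiet}, for $n\geq2Kt$,
\[
P(N_t\geq n)\leq\sum_{j\geq1}P(E_{t_j},\ N_{t_j}\geq n)
\leq\sum_{\ell\geq n}\frac{\ell}{KS}\,e^{-(\beta+\epsilon)\ell}.
\]
Hence $\E e^{\beta N_t}\leq e^{2K\beta t}+O(1)$, and $\kappa\geq\beta$.
\end{proof}

Let $\Pi_x$ be the Poisson process of intensity $x>0$. It belongs to $\cM_h$, because
$\E^{\Pi_x}V_t=x^2\int_0^t\Psi$. Under (A), the density formula gives
\begin{equation}\label{poisson}
H(\Pi_x)=x\,\E^{\Pi_x}\big[\Xi-1-\log\Xi\big]<\infty,\qquad\Xi=\lambda(Z_0)/x.
\end{equation}
It is finite because $\E^{\Pi_x}|Z_0|\leq x\hn$.

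\begin{proof}[Proof of Theorem \ref{T3}]
(i) For each $\epsilon>0$ there is $C_\epsilon$ with
$\lambda(z)\leq C_\epsilon+(a_++\epsilon)z^++(a_-+\epsilon)z^-$. Hence
\[
\int_0^t\lambda(Z_s)ds\leq C_\epsilon t+(\rho+\epsilon\hn)N_t.
\]
For $\gamma>0$, the process $\exp(\gamma N_t-(e^\gamma-1)\int_0^t\lambda(Z_s)ds)$ is a
supermartingale. So $\kappa\geq\gamma-(e^\gamma-1)\rho$. Optimize over $\gamma$.

(ii) Only the values of $\lambda$ on $[0,\infty)$ matter. We may set
$\lambda(z)=\lambda(0)$ for $z<0$, so that (A) holds. By (i) we may assume $\rho>0$. Put
$\rho_*=\hn\liminf_{z\to\infty}\lambda(z)/z$.

Suppose first that $\rho_*\leq1$, and let $r=\min\{\rho,1\}$. Since $\lambda$ is
continuous, there are $x_n\to\infty$ with $\lambda(x_n\hn)/x_n\to r$. Truncate $h$ from
above and compute a variance. This shows that under $\Pi_x$ we have $Z_0/x\to\hn$ in
$L^1$, and that $\Pi_x(Z_0<(1-\epsilon)x\hn)=O(1/x)$ for each $\epsilon>0$. So along
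$x_n$ we have $\Xi\to r$ in $L^1$. By monotonicity and the Lipschitz bound,
$\Xi\geq r/2$ outside an event of probability $O(1/x_n)$, and always
$\Xi\geq\lambda(0)/x_n$. By \eqref{poisson}, $H(\Pi_{x_n})/x_n\to r-1-\log r$. Lemmas
\ref{entropy} and \ref{dichotomy} give $\kappa\leq\kappa_0\leq r-1-\log r$. Together with
(i), this is the claim.

Suppose now that $\rho_*>1$. Choose $a,C>0$ and $0<\sigma<S$ such that
$\lambda(z)\geq az-C$ for $z\geq0$ and $q:=a\int_\sigma^Sh>1$. The event
$\{N_\sigma\geq n\}$ has positive probability. Let $f(t)=\E[N_t\,|\,N_\sigma\geq n]$. For
$t\geq\sigma+S$, each point in $(0,t-S]$ contributes at least $\int_\sigma^Sh$ to
$\int_\sigma^tZ_sds$. So $f(t)\geq qf(t-S)-Ct$, and
\[
f(\sigma+jS)\geq q^j\Big(n-C\sum_{i\geq1}q^{-i}(\sigma+iS)\Big).
\]
Taking $n$ large, we see that $\E N_t$ grows exponentially. So $\kappa=0$ by Jensen's
inequality.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{proofs}

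\begin{proof}[Proof of Theorem \ref{T2}]
(i) Theorems \ref{LB} and \ref{UB} give the weak LDP with the rate function
\eqref{defI}. If $\kappa>0$, then $X_t$ is exponentially tight, since $\{x\leq M\}$ is
compact. An exponentially tight family with a weak LDP satisfies the full LDP with a
good rate function \cite[Lemma 1.2.18]{DZ}.

(ii) If $\kappa>0$, use the contraction principle. Let $\kappa=0$. The map
$(Q,x)\mapsto x$ is continuous and pulls back compact sets to compact sets. So $N_t/t$
satisfies the weak LDP on $[0,\infty)$ with the nonincreasing rate function
$I(x)=\min_{y\leq x}I_0(y)$. The space $[0,\infty]$ is compact, and the upper bound at
$\infty$ is trivial. It remains to show that $t^{-1}\log P(N_t>Mt)\to0$ for each $M$. If
$I(M)>0$, then $P(N_t\leq Mt)\to0$. If $I(M)=0$, use the lower bound at $M+1$, where $I$
also vanishes.

(iii) Let $\tilde I(x)=\inf\{H(Q):Q\in\cM_h,\ m(Q)=x\}$. By \eqref{defI}, it suffices to
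show that $\tilde I=I_0$. By Lemmas \ref{entropy} and \ref{test}(iii),
$H(Q)=J(Q,m(Q))$ on the convex set $\cM_h$. So $\tilde I$ is convex and
$\tilde I\geq I_0$. It is finite on $(0,\infty)$ by \eqref{poisson}, hence continuous
there. Lemma \ref{RL}(ii) now gives $\tilde I(x)\leq I_0(x)$ for $x>0$. For $x=0$, the
only admissible law in either infimum is the law $\delta_\emptyset$ of the empty
configuration, so equality holds again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemmas \ref{entropy} and \ref{test}(iii), we have $J(Q,m(Q))=H(Q)\leq J(Q,x)$ for all
$(Q,x)\in\cX$. So \eqref{defI} equals \eqref{formula} when $\kappa=0$. If $\kappa>0$,
then $\kappa=\kappa_0$ by Lemma \ref{dichotomy}. Now \eqref{recession} gives
$J(Q,x)\leq H(Q)+\kappa(x-m(Q))$, and Lemma \ref{bursts} gives the reverse inequality.
Parts (i) and (ii) follow from Theorem \ref{T2} and the contraction principle.

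(iii) The graph $\{(Q,m(Q))\}\subset\cX$ is homeomorphic to $\cM_S$ with the strong
topology, and $X_t$ takes values in it. If $\kappa=\infty$, then $\cI$ is infinite off
the graph, so the LDP restricts to the graph \cite[Lemma 4.1.5]{DZ}.

Let $\kappa<\infty$ and $\xi=(\delta_\emptyset,1)$, so that
$\cI(\xi)=\lambda(0)+\kappa<\infty$. By Theorem \ref{LB} there are $t_n\to\infty$ with
\[
P\big(d(X_{t_n},\xi)\leq1/n\big)\geq e^{-t_n(\cI(\xi)+1)}.
\]
Let $C_n$ be the set of $Q\in\cM_S$ that are carried by $t_n$-periodic configurations
and satisfy $d((Q,m(Q)),\xi)\leq1/n$. Each $C_n$ is strongly closed. So is
$C=\bigcup_{n\geq2}C_n$, because $\xi$ is not on the graph. For $Q\in C$, the law
$Q^{\omega^-}$ is a point mass, and with positive probability it has a point in $(0,1]$.
So $H=\infty$ on $C$. But $P(R_{t_n}\in C)\geq e^{-t_n(\cI(\xi)+1)}$, and the upper bound
fails for $C$.
\end{proof}

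\section{Concluding Remarks}

One might expect $H$ to be the rate function for every nonnegative Lipschitz $\lambda$,
at least under the stability condition of \cite{BM}. This is false, already for the
model of \cite{CCC1}. So (A) cannot be dropped from Theorem \ref{T1}.

\begin{example}
\rm Let $\lambda(z)=(z+\frac1{10})^+$ and
$h=-\frac25\,1_{(0,1]}+\frac3{10}\,1_{(1,2]}$. Then (B) and (M) hold, and
$\mathrm{Lip}(\lambda)\hn=\frac7{10}<1$. Suppose the points so far are more than $1$
apart. At any time $s$ within distance $1$ of the last one,
$Z_s\leq-\frac25+\frac3{10}$, so the intensity vanishes. By induction all gaps exceed
$1$, and $N_t\leq t+1$ almost surely.

Now let $u$ be uniform on $[0,\frac32)$. Let $Q$ put two independent uniform points in
each window $(u+\frac32k,\,u+\frac32k+\frac14]$, $k\in\mathbb Z$. Then $m(Q)=\frac43$.
Along $Q$-typical paths, $\lambda(Z_s)$ is bounded, and it equals $\frac7{10}$ or
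$\frac3{10}$ at every point. Given $u$ and $\omega^-$, the logarithm of the density of
$Q$ on $(0,1]$ with respect to $P^{\omega^-}$ is therefore at most a constant plus
$2\log(1/r)$. Here $r$ is the length of the part after $0$ of the window containing $0$,
and $r=1$ if there is no such window. This bound is integrable, so $H(Q)<\infty$ by the
convexity of entropy. But the weakly open set $\{m>\frac65\}$ contains $Q$, and
$P(m(R_t)>\frac65)=0$ for $t\geq5$. The lower bound with rate function $H$ fails,
although Theorem \ref{T2} still gives an LDP.
\end{example}

When $\kappa=0$, Theorem \ref{T2}(i) cannot be improved to an LDP on $\cX$ with a good
rate function, since $\cI(\delta_\emptyset,x)\leq\lambda(0)$ for all $x$. Two questions
are not settled here. We do not know whether \eqref{formula} holds under (A) without
(M). Nor do we know whether some LDP always holds when both (A) and (B) fail, for
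instance when $\lambda$ has zeros and $h$ has unbounded support. The proof of Theorem
\ref{T2}(i) and (ii) uses (A) and (B) only in Lemma \ref{glue}.

\end{document}
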